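\documentclass[a4paper,11pt]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\MCP}{\mathsf{MCP}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\sfd}{\mathsf d}
\newcommand{\sfb}{\mathsf b}
\newcommand{\ve}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title{Failure of the splitting theorem\\ in non-branching $\CD(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
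\maketitle

\begin{abstract}
We construct a non-branching $\CD(0,N)$ space which contains a line and splits neither topologically nor in measure: it is not homeomorphic to a product with $\R$, and its lines cover a null set. The space is a limit of smooth Finsler $3$-manifolds with convex boundary and positive weighted Ricci curvature. With $N$ fixed, it can be taken $(1+\delta)$-bi-Lipschitz to a Riemannian manifold for any $\delta>0$. This answers the non-branching case of a question of Ohta. It also shows that infinitesimal Hilbertianity cannot be dropped from the splitting theorem of Cavalletti and Mondino.

In the positive direction, we prove that a non-compact, essentially non-branching $\MCP(0,N)$ space splits in measure if it has more than one end or a cocompact symmetry group. For non-branching spaces with strictly convex slope, a line which does not split the space belongs to an unbounded connected family of lines, as it does in the example.
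\end{abstract}

\tableofcontents

\section{Introduction}

A complete Riemannian manifold of non-negative Ricci curvature which contains a line is isometric to a product with $\R$. This theorem of Cheeger and Gromoll \cite{CG} was extended to Ricci limits by Cheeger and Colding \cite{CC}, and to $\RCD(0,N)$ spaces by Gigli \cite{Gigli}. In both settings it is the starting point of the structure theory.

The condition $\CD(0,N)$ of Lott--Villani \cite{LV} and Sturm \cite{Sturm} is also satisfied by normed spaces, so it cannot force an isometric splitting. One can still ask for a splitting of the topology and of the measure. Ohta \cite{OhtaSplit} proved this for smooth, strongly convex Finsler manifolds, and raised the question for general $\CD(0,N)$ and $\MCP(0,N)$ spaces \cite[Remark 4.5]{OhtaSplit}; see also \cite[Question 1.5]{KR}. Topological counterexamples were found by Ketterer and Rajala \cite{KR} for $\MCP(0,N)$, and by Magnabosco \cite{Mag} for $\CD(0,N)$. Both are subsets of the $\ell^\infty$-plane whose dimension drops from two to one, and both rely on the branching of geodesics.

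Without branching, the known results point the other way. The topological maximal diameter theorem, which is the compact counterpart of the splitting theorem, holds in every non-branching $\MCP(N-1,N)$ space \cite{OhtaSusp}. Cavalletti and Mondino \cite[Theorem 7.1]{CM} proved that an essentially non-branching, infinitesimally Hilbertian $\MCP(0,N)$ space containing a line splits in measure, and splits topologically if it is non-branching. As they point out, Hilbertianity enters their proof only once, when the Laplacian inequalities for the two Busemann functions are added.

The goal of this paper is to show that this one use is unavoidable, even under $\CD(0,N)$, and to identify situations in which splitting persists. Here is the main result.

\begin{theorem}\label{T:main}
There exists $N\in(3,\infty)$ such that for every $\delta>0$ there is a metric measure space $(X,\sfd,\mm)$ with the following properties.
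\begin{enumerate}
\item It is proper, geodesic and non-branching, and it satisfies $\CD(0,N)$.
\item It contains lines. The union of all its lines is a closed half-plane of $\mm$-measure zero.
\item It is not homeomorphic to $Y\times\R$ for any topological space $Y$.
\item $X$ is a smooth $3$-manifold with boundary, $\mm$ has a smooth positive density, and $\sfd$ is the length distance of a field of strictly convex $C^1$ norms. The dual norm is $C^\infty$ outside the zero section. The norms are within a factor $1+\delta$ of a smooth Riemannian metric.
\item It is a pointed measured Gromov--Hausdorff limit of smooth, reversible, strongly convex Finsler manifolds with convex boundary and $\Ric_N>0$. Each of these is within a factor $1+\delta$ of a Riemannian metric.
\end{enumerate}
\end{theorem}

By (2), almost every point of $X$ lies on no line at all. Thus the measure-theoretic splitting fails whichever function is used to define it. Since $N$ does not depend on $\delta$, Hilbertianity cannot be relaxed to closeness of the norms to Euclidean ones. By (5), the almost splitting theorem of \cite{CC} has no topological analogue for Finsler manifolds with convex boundary under the sole assumption $\Ric_N\ge0$.

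The example is explicit. On the half-space $\{(r,y,t):r\ge1\}$ we take the measure $r^k\,dr\,dy\,dt$, with $k$ large, and the squared dual norm
$$
p_r^2+\alpha\,p_t^2+\ve\Big(\beta P^2+(1-\beta)\frac{P^4}{p_r^2+P^2+p_t^2}\Big),\qquad P=r\,p_y .
$$
Here $\alpha$ and $\beta$ are functions of $y/r^2$, with $1-\alpha\sim y^4/(2r^8)$ and $\beta= y^2/r^4$ near $y=0$. The lines are the vertical ones in the half-plane $\{y=0\}$. In the Riemannian case, the strong maximum principle would propagate the splitting from this half-plane to the whole space. Here the Laplacian loses ellipticity in the $y$-direction exactly on the covectors $\{y=0,\ p_y=0\}$. This set is invariant under the geodesic flow, and the degeneration is just strong enough to insulate the half-plane while keeping the curvature under control. A local surgery, made where the metric is Riemannian, then destroys the product topology.

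\medskip

The second part of the paper contains positive results, none of which assumes Hilbertianity. Given a $1$-Lipschitz function $u$, a \emph{$u$-line} is a line along which $u$ decreases at unit speed. We say that $X$ \emph{splits} if, for some $u$, every point lies on a $u$-line. In an essentially non-branching $\MCP(0,N)$ space this yields the conclusions of \cite[Theorem 7.1]{CM}: the measure is a product with $\cL^1$ and, in the non-branching case, $X$ is homeomorphic to a product with $\R$ (Lemma \ref{L:split}).

\begin{theorem}\label{T:positive}
Let $(X,\sfd,\mm)$ be a non-compact, essentially non-branching $\MCP(0,N)$ space. Then $X$ splits in each of the following cases:
\begin{enumerate}
\item $X$ has more than one end;
\item the group of measure-preserving isometries acts cocompactly on $X$.
\end{enumerate}
\end{theorem}

Let $|Df|$ denote the local Lipschitz constant of $f$. We say that $X$ has \emph{strictly convex slope} if, for all Lipschitz functions $f$ and $g$,
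$$
|D(f-g)|=0\quad \mm\text{-a.e. on }\big\{|Df|=|Dg|=\tfrac12|D(f+g)|\big\}.
$$
The spaces of Theorem \ref{T:main} have this property, because their dual norms are strictly convex. The next result explains why they contain a whole half-plane of lines.

\begin{theorem}\label{T:dichotomy}
Let $(X,\sfd,\mm)$ be a non-branching $\MCP(0,N)$ space with strictly convex slope. Let $\gamma$ be a line, with forward Busemann function $\sfb^+$. Then either $X$ splits with compact cross-section $\{\sfb^+=0\}$, or $\gamma$ lies in a closed union of $\sfb^+$-lines homeomorphic to $C\times\R$, where $C\subset\{\sfb^+=0\}$ is connected and unbounded.
\end{theorem}

Several ingredients have precedents. Absorbing curvature errors with a high power of a concave function goes back to Nabonnand \cite{Nab}, and our self-similar half-space is inspired by the examples of Pan and Wei \cite{PW}. Anisotropically degenerate elliptic equations are known to have solutions that vanish on large sets \cite{AS}. The surgery is modelled on the Schwarzschild neck; for surgeries preserving positive weighted Ricci curvature see \cite{RT}. Part II rests on the representation formula of \cite{CM}, and its key lemma is an integrated form of the classical comparison between touching mean-convex hypersurfaces.

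The constant $N$ that we obtain is large, and we do not determine the least possible one. We also leave open whether the example can be chosen to be a manifold without boundary.

\section{Prerequisites}

Metric measure spaces are assumed to be proper and geodesic, with $\mm$ a Radon measure of full support, and $N\in(1,\infty)$. A \emph{line} is an isometric embedding of $\R$. A space is \emph{non-branching} if two geodesics which agree on a non-trivial interval coincide. For essential non-branching and $\MCP(0,N)$ we use the definitions of \cite[Section 2.1]{CM}.

The condition $\CD(0,N)$ requires that any two absolutely continuous probability measures with bounded support be joined by a $W_2$-geodesic $\mu_s=\rho_s\mm$ satisfying
\begin{equation}\label{E:CD}
\int\rho_s^{1-1/N'}\mm\ \ge\ (1-s)\int\rho_0^{1-1/N'}\mm+s\int\rho_1^{1-1/N'}\mm
\end{equation}
for all $s\in[0,1]$ and $N'\ge N$.

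\subsection{Transport rays and Busemann functions}

This subsection is needed only in Part II. Let $X$ be essentially non-branching and $\MCP(0,N)$. It is doubling, with $\mm(B_{2R})\le2^N\mm(B_R)$, and it supports a local Poincar\'e inequality (\cite{vR} and \cite[Remark 2.6]{CM}).

Let $u$ be $1$-Lipschitz, and let $\mathcal T_u$ be the union of the non-trivial segments along which $u$ has unit slope. By \cite[Section 3.2]{CM}, up to a null set, $\mathcal T_u$ is a disjoint union of such segments $X_\alpha$, each maximal up to its endpoints, and
$$
\mm\llcorner\mathcal T_u=\int_Q h_\alpha\,\cH^1\llcorner X_\alpha\ \qq(d\alpha).
$$
The densities satisfy $h_\alpha((1-s)a+sb)\ge(1-s)^{N-1}h_\alpha(a)$. Letting $b$ go to infinity, we see that $h_\alpha$ is non-decreasing towards any infinite end of $X_\alpha$. We write $Z(u)$ for the union of all $u$-lines.

\begin{lemma}\label{L:split}
The set $Z(u)$ is closed. If $Z(u)=X$, then $\mm=\int_Q\cH^1\llcorner X_\alpha\,\qq'(d\alpha)$ for a measure $\qq'$, where the $X_\alpha$ are disjoint $u$-lines. If $X$ is non-branching, each point of $Z(u)$ lies on exactly one $u$-line, and these lines define a homeomorphism from $(Z(u)\cap\{u=0\})\times\R$ onto $Z(u)$.
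\end{lemma}

\begin{proof}
We argue as in \cite[Section 7]{CM}. Closedness follows from the Arzel\`a--Ascoli theorem. If $Z(u)=X$, almost every $X_\alpha$ is a line, so $h_\alpha$ is constant and can be absorbed into $\qq$. Two $u$-lines through one point can be spliced there into a $u$-line, so they coincide if $X$ is non-branching. Uniqueness and Arzel\`a--Ascoli give the continuous dependence of the line on the point.
\end{proof}

Let $\sfb(x)=\lim_{s\to\infty}(\sfd(x,\gamma_s)-s)$ be the Busemann function of a geodesic half-line $\gamma$. From each point there issues a half-line along which $\sfb$ decreases at unit speed. Parametrize each $X_\alpha$ by $-\sfb$, and extend $h_\alpha$ by zero before the initial point, if there is one. Then $h_\alpha$ is non-decreasing on $\R$, and its distributional derivative $Dh_\alpha$ is a non-negative measure on $\overline{X_\alpha}$. Put $\mu_\sfb:=\int_Q Dh_\alpha\,\qq(d\alpha)\ge0$. Integration by parts along the rays gives
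\begin{equation}\label{E:parts}
\int f'\,\mm=-\int f\,\mu_\sfb
\end{equation}
for compactly supported Lipschitz $f$, where $f'$ is the derivative along the rays. This is the representation formula for $-\Delta\sfb$ in \cite[Proposition 7.5]{CM}. If $\mu_\sfb=0$, then almost every ray is a line, and hence $Z(\sfb)=X$.

\subsection{Cometrics and their Ricci curvature}\label{S:cometric}

Let $M$ be a manifold without boundary. A \emph{cometric} is a function $H:T^*M\to[0,\infty)$ which is smooth and positive outside the zero section, and which is even, $2$-homogeneous and strictly convex on each fibre. Then $\sqrt{2H}$ is a norm on each cotangent space. Its dual norm $F$ is strictly convex and defines a length distance. A non-zero covector is \emph{regular} if the matrix $H_{pp}$ is positive definite there. If all non-zero covectors are regular, $F$ is a smooth, strongly convex Finsler metric.

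The Lagrangian $L=F^2/2$ is the Legendre transform of $H$. By strict convexity it is $C^1$, with $L_x=-H_x$ at corresponding points. By the du Bois-Reymond equation, every non-constant shortest path $x(s)$ of constant speed lifts, through $p=L_v(x,\dot x)$, to a solution of
$$
\dot x=H_p,\qquad \dot p=-H_x .
$$
This system has smooth coefficients where $p\neq0$. Consequently \emph{the distance of a cometric is non-branching}, whether or not all covectors are regular.

Work in coordinates, and set $A=H_{pp}$, $B=(H_{p_ix_j})_{ij}$ and $G=H_{xx}$ along a trajectory. Consider a Lagrangian family of solutions of the linearized system, written as $\delta p=W\delta x$ with $W$ symmetric. Then
\begin{equation}\label{E:Riccati}
\dot{\delta x}=(B+AW)\,\delta x,\qquad \dot W+WAW+WB+B^TW+G=0 .
\end{equation}
Given a smooth positive measure $\mm$, let $J(s)$ be the Jacobian of $\delta x(s)$ with respect to $\mm$, and let $D=\dot J/J$. Both $D$ and $\dot D$ are functions of $(x,p,W)$. At a regular covector, for $N>\dim M$, put
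\begin{equation}\label{E:Ric}
\Ric_N:=\inf_W\Big(-\dot D-\frac{D^2}{N}\Big).
\end{equation}
By the Bochner formula \cite{OS}, this is the weighted Ricci curvature of \cite{OhtaInt}. For a Riemannian metric with $\mm=e^{-V}\mathrm{vol}$, it is the Bakry--\'Emery tensor $\Ric+\nabla^2V-dV\otimes dV/(N-\dim M)$. Where $\Ric_N\ge0$, the function $J^{1/N}$ is concave as long as $J>0$.

\begin{lemma}\label{L:Riccati}
Let $M$ be open in $\R^3$, let $\mm=\cL^3$, and set $E:=\dot A-BA-AB^T$. At every regular covector,
$$
-\Ric_{12}\le \tfrac12\big|A^{-1/2}EA^{-1/2}\big|^2+\tfrac16(\tr B)^2+\tr\dot B-\tr(AG),
$$
where $|\cdot|$ is the Hilbert--Schmidt norm.
\end{lemma}

\begin{proof}
Put $S=A^{1/2}WA^{1/2}$. By \eqref{E:Riccati}, $D=\tr S+\tr B$ and
$$
\dot D=-|S|^2+\big\langle S,A^{-1/2}EA^{-1/2}\big\rangle+\tr\dot B-\tr(AG).
$$
Now use Young's inequality and the bound $D^2\le6|S|^2+2(\tr B)^2$.
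\end{proof}

\part{The counterexample}

\section{A self-similar model}

Let $M=\{(r,y,t)\in\R^3:r>0\}$, and fix parameters $\ve\in(0,1/4)$ and $\eta\ge0$. The example will have $\eta=0$, and positive values of $\eta$ will give its smooth approximations. For a covector $(p_r,p_y,p_t)$ set
$$
z=\frac{y^2+\eta^2}{r^4},\qquad P=r\,p_y,\qquad q=(p_r,P,p_t),\qquad \Psi=\frac{P^4}{|q|^2}.
$$
Fix a smooth non-decreasing function $\beta$ with $\beta(z)=z$ for $z\le1/2$ and $\beta(z)=1$ for $z\ge1$. Let
$$
\alpha(z)=\frac12+\frac1{2(1+z^2)},\qquad \omega(z)=-z\alpha'(z)=\frac{z^2}{(1+z^2)^2}.
$$
We will use that $z\le2\beta$ and $z^2\le4\omega$ when $z\le1$. Define
\begin{align}
2H&=p_r^2+\alpha\,p_t^2+\ve\big(\beta P^2+(1-\beta)\Psi\big),\label{E:H}\\
\Xi&=r^{-2}\big(p_r^2+\omega\,p_t^2+\ve(\beta P^2+\Psi)\big).\label{E:Xi}
\end{align}
We write $H_\eta$ when the parameter matters. Let $2H^{\rm R}=p_r^2+\alpha p_t^2+\ve P^2$, a Riemannian cometric. Since $0\le P^2-\Psi\le p_r^2+p_t^2$ and $\alpha\ge1/2$,
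\begin{equation}\label{E:close}
(1-2\ve)H^{\rm R}\le H\le H^{\rm R},\qquad H=H^{\rm R}\ \text{ where } z\ge1 .
\end{equation}

The plan is to show that $\log r$ is concave along geodesics at a rate $\Xi$, and that the curvature for Lebesgue measure is bounded below by $-C\,\Xi$. A large power of $r$ in the measure then makes the curvature positive.

\paragraph{Normalization.} The map $(r,y,t)\mapsto(\lambda r,\lambda^2y,\lambda t)$ multiplies lengths by $\lambda$ if $\eta$ is replaced by $\lambda^2\eta$. It preserves $z$ and multiplies $\cL^3$ by a constant. Along corresponding trajectories it multiplies $q$ by $\lambda$, and so it preserves $\Xi$. Moreover, all our estimates are homogeneous in $p$. As $\eta$ is arbitrary, it suffices to prove them at covectors with
\begin{equation}\label{E:norm}
r=1,\qquad |q|=1 .
\end{equation}
In this section $c$, $C$ and the constants in $O(\cdot)$ are independent of $\ve$ and $\eta$, and $\ve$ is smaller than a universal constant.

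\subsection{Convexity and monotonicity}

\begin{lemma}\label{L:basic}
$H$ is a cometric. Under \eqref{E:norm},
\begin{align}
H_{pp}&\ge c\,\diag\big(1,\ \ve(\beta+P^2),\ 1\big),\label{E:convex}\\
2H_r&\ge3\omega p_t^2+\tfrac\ve2(\beta P^2+P^4)-C\ve p_r^2 .\label{E:monotone}
\end{align}
If $\eta>0$, all non-zero covectors are regular. If $\eta=0$, they are regular exactly outside
$$
\Sigma:=\{y=0,\ p_y=0\}.
$$
\end{lemma}

\begin{proof}
Put $U=p_r^2+p_t^2=1-P^2$. Direct differentiation gives
$$
\Psi_{PP}=P^2(12U^2+6UP^2+2P^4)\ge2P^2,\qquad P\Psi_P=P^4(4U+2P^2)\ge2P^4 .
$$
The mixed second derivatives of $\Psi$ in $P$ and $(p_r,p_t)$ are $O(|P|^3)$. The second derivatives in $(p_r,p_t)$ are $O(P^4)$. Hence the Hessian of $\Psi$ is at least $\diag(-C,P^2,-C)$, and \eqref{E:convex} follows for small $\ve$.

Thus $H$ is convex on each fibre, and its Hessian degenerates only at $z=P=0$, in the $p_y$-direction. A segment in that direction meets $\{P=0\}$ at most once, so $H$ is strictly convex. On $\Sigma$ we do have $H_{p_yp_y}=0$.

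Since $r\partial_rz=-4z$ and $r\partial_rP=P$,
$$
2H_r=4\omega p_t^2+\ve\big(2\beta P^2+(1-\beta)P\Psi_P-4z\beta'P^2U\big).
$$
The first two terms in the bracket add up to at least $\beta P^2+P^4$. The last term vanishes unless $z\le1$, and in that case
$$
4z\beta'P^2U\le C\sqrt\omega\,P^2U\le\tfrac12P^4+C(\omega p_t^2+p_r^2).
$$
This proves \eqref{E:monotone}.
\end{proof}

\begin{lemma}\label{L:concave}
Along every trajectory of $H$,
$$
\Big(\frac{d}{ds}\log r\Big)^2\le\Xi,\qquad \frac{d^2}{ds^2}\log r\le-\frac\Xi8 .
$$
\end{lemma}

\begin{proof}
We have $\dot r=(1-\ve\nu)p_r$, where $\nu=(1-\beta)P^4/|q|^4\in[0,1]$. This gives the first inequality, and also
$$
\ddot r=-(1-\ve\nu)H_r-\ve\dot\nu p_r .
$$
Assume \eqref{E:norm}. If $z>1$, then $\nu$ vanishes nearby. If $z\le1$, the Hamiltonian vector field is bounded and the gradient of $\nu$ is $O(|P|^3)$. In either case $|\ve\dot\nu p_r|\le\frac12p_r^2+C\ve^2P^4$. By \eqref{E:monotone},
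$$
\ddot r-\dot r^2\le-(1-\ve)\Big(\tfrac32\omega p_t^2+\tfrac\ve4(\beta P^2+P^4)\Big)+C\ve^2P^4-\Big((1-\ve)^2-\tfrac12-C\ve\Big)p_r^2 .
$$
For small $\ve$ the right-hand side is at most $-\Xi/8$.
\end{proof}

\subsection{The curvature estimate}

The next lemma is the central computation. Lemma \ref{L:Riccati} involves $A^{-1}$, which blows up near $\Sigma$. We must show that the error terms nevertheless vanish there as fast as $\Xi$.

\begin{lemma}\label{L:error}
There is a universal constant $C_1$ such that, for the measure $\cL^3$, we have $\Ric_{12}\ge-C_1\Xi$ at every regular covector.
\end{lemma}

\begin{proof}
Assume \eqref{E:norm}, put $\xi=\sqrt\Xi$, and order the coordinates as $(r,y,t)$. We will find a diagonal matrix $\Lambda$ such that
\begin{equation}\label{E:goal}
\begin{gathered}
c\Lambda^2\le A\le C\Lambda^2,\qquad \Lambda^{-1}\dot A\Lambda^{-1}=O(\xi),\qquad \Lambda^{-1}B\Lambda=O(\xi),\\
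\Lambda G\Lambda=O(\xi^2),\qquad \tr\dot B=O(\xi^2).
\end{gathered}
\end{equation}
These bounds give $A^{-1/2}EA^{-1/2}=O(\xi)$, $\tr B=O(\xi)$ and $\tr(AG)=O(\xi^2)$. The claim then follows from Lemma \ref{L:Riccati}. Since $H$ does not depend on $t$, all derivatives in $t$ vanish and $\dot p_t=0$.

\smallskip
\textbf{Case $z\le1$.} Put $\sigma^2=y^2+\eta^2+P^2=z+P^2$, which is positive at a regular covector. We have
$$
z^2=z^2(p_r^2+p_t^2+P^2)\le p_r^2+4\omega p_t^2+2\beta P^2 .
$$
Therefore
\begin{equation}\label{E:small}
|p_r|+z|p_t|+\sqrt\ve\,\sigma^2\le C\xi,\qquad \xi\le C .
\end{equation}

Write $H=\frac12(p_r^2+\alpha p_t^2)+\ve R$. The function $R$ is independent of $\ve$ and smooth in $(r,y,\eta,p)$. It vanishes to order four on $\{y=\eta=p_y=0\}$, because $\beta(z)=z$ near $0$. Each differentiation in $y$ or $p_y$ lowers the order of vanishing by at most one. Differentiation in the other variables does not lower it. The variables range over a fixed compact set, so a function vanishing to order $j$ is $O(\sigma^j)$. Furthermore,
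$$
\alpha_r,\ \alpha_{rr}=O(z^2),\qquad \alpha_y,\ \alpha_{ry}=O(\sigma z),\qquad \alpha_{yy}=O(z).
$$
Hamilton's equations and \eqref{E:small} give
$$
\dot r,\ \dot p_r=O(\xi),\qquad \dot y=O(\ve\sigma^3)=O(\sigma\xi),\qquad \dot p_y=O(\sigma zp_t^2+\ve\sigma^3)=O(\sigma\xi).
$$
Hence \emph{the time derivative of a fixed smooth function vanishing to order $j$ is $O(\sigma^j\xi)$}.

Take $\Lambda=\diag(1,\sqrt\ve\,\sigma,1)$, and let $i,j\in\{r,t\}$. Then
$$
A_{yy}=O(\ve\sigma^2),\qquad A_{yi}=O(\ve\sigma^3),\qquad A_{ij}=O(1).
$$
The time derivatives of these entries obey the same bounds multiplied by $\xi$. Together with \eqref{E:convex}, this gives the first two statements of \eqref{E:goal}.

Next, the entries of $B$ and $G$ satisfy
\begin{gather*}
B_{yy}=O(\ve\sigma^2),\qquad B_{yr}=O(\ve\sigma^3),\qquad B_{iy},\ B_{ir}=O(z|p_t|+\ve\sigma^3),\\
G_{rr}=O(z^2p_t^2+\ve\sigma^4),\qquad G_{ry}=O(\sigma zp_t^2+\ve\sigma^3),\qquad G_{yy}=O(\sigma^2).
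\end{gather*}
By \eqref{E:small}, these give $\Lambda^{-1}B\Lambda=O(\xi)$ and $\Lambda G\Lambda=O(\xi^2)$. The only entry in which we divide by $\sigma$ is $B_{yr}/(\sqrt\ve\sigma)=O(\sqrt\ve\sigma^2)$.

Finally, $\tr B=\ve(R_{p_rr}+R_{p_yy})$ is $\ve$ times a function vanishing to order two. Hence $\tr\dot B=O(\ve\sigma^2\xi)=O(\xi^2)$.

\smallskip
\textbf{Case $z>1$.} Now $2H=p_r^2+\alpha p_t^2+\ve r^2p_y^2$, and $\Xi\ge p_r^2+\omega p_t^2+\ve P^2$. We have $|z\alpha'|+|z^2\alpha''|\le C\omega$ and $|y|\le z$. So all first and second derivatives of $\alpha$ in $(r,y)$ are $O(\omega)$.

Take $\Lambda=\diag(1,\sqrt\ve,1)$. The matrix $A$ is $\diag(1,\ve r^2,\alpha)$. Since $\dot r=p_r$ and $\dot y=\ve P$, the first two statements of \eqref{E:goal} hold. The only non-zero entries of $B$ are $B_{yr}=2\ve P$ and $B_{tr},B_{ty}=O(\omega|p_t|)$. In particular $\tr B$ vanishes identically in this region. All entries of $G$ are $O(\ve P^2+\omega p_t^2)$. This proves \eqref{E:goal}.
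\end{proof}

\begin{proposition}\label{P:model}
Let $k=8(C_1+2)$ and $N_0=12+k^2$. For the measure $r^k\cL^3$, we have $\Ric_{N_0}\ge\Xi>0$ at every regular covector of $H$.
\end{proposition}

\begin{proof}
Let $D_0$ be the logarithmic derivative of the Jacobian for $\cL^3$, and let $a=k\frac d{ds}\log r$. Then $D=D_0+a$. By Lemmas \ref{L:concave} and \ref{L:error},
$$
\dot D\le-\frac{D_0^2}{12}+C_1\Xi-\frac k8\,\Xi\le-\frac{D_0^2}{12}-\frac{a^2}{k^2}-\Xi\le-\frac{D^2}{N_0}-\Xi .
$$
If $\Xi=0$ at a non-zero covector, then $p_r=P=0$ and $z=0$, so the covector is not regular.
\end{proof}

\section{Changing the topology}

\subsection{A local surgery}

\begin{lemma}\label{L:surgery}
Let $(M,g,\mm)$ be a weighted Riemannian $3$-manifold with $\Ric_{N_0}>0$ near a point $o$, and let $\rho$ be the distance from $o$. There are arbitrarily small $0<\rho_0<\rho_1$, and smooth functions $u\ge0$ and $\chi$ on $M\setminus\{o\}$ vanishing on $\{\rho\ge\rho_1\}$, with the following properties. The pair
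$$
\tilde g=e^{2u}g,\qquad \tilde\mm=e^{2u-\chi}\mm
$$
has $\Ric_{N_0+48}>0$ on $\{\rho_0\le\rho\le\rho_1\}$, and the domain $\{\rho\ge\rho_0\}$ has strictly convex boundary for $\tilde g$.
\end{lemma}

\begin{proof}
If $\mm=e^{-V}\mathrm{vol}_g$, then $\tilde\mm=e^{-(V+u+\chi)}\mathrm{vol}_{\tilde g}$. The formulas for the Ricci tensor and the Hessian under a conformal change in dimension three give
\begin{equation}\label{E:conformal}
\widetilde\Ric_{N_0+48}\ge\Ric_{N_0}+T-\tfrac1{48}\,d(u+\chi)\otimes d(u+\chi)-C|du|\,g,
\end{equation}
where $C$ depends on $dV$ and
$$
T=\nabla^2\chi-du\otimes du-du\otimes d\chi-d\chi\otimes du+\big(\langle du,d\chi\rangle-\Delta u\big)g .
$$
Here $\Delta$ is the unweighted Laplacian of $g$. We also used the inequality $\frac{(a+b)^2}{N_0+45}\le\frac{a^2}{N_0-3}+\frac{b^2}{48}$.

For $\lambda>0$ put $w=(\lambda/\rho)^{1/2}$, and first take $u=2w$ and $\chi=w^2$. Define $\rho_0$ by $w(\rho_0)=6/5$, so that $0<w\le6/5$ on $\{\rho\ge\rho_0\}$. Recall that $\nabla^2\rho=\rho^{-1}(g-d\rho^2)+O(\rho)$. It follows that
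$$
du=-\frac w\rho\,d\rho,\qquad d\chi=-\frac{w^2}\rho\,d\rho,\qquad \Delta u=-\frac w{2\rho^2}+O(w),
$$
and
$$
T=\frac w{\rho^2}\Big[\big(\tfrac12+w-w^2\big)d\rho^2+\big(\tfrac12-w+w^2\big)(g-d\rho^2)\Big]+O(w).
$$
Both coefficients in the bracket are at least $1/4$ for $0<w\le6/5$. Moreover
$$
|d(u+\chi)|^2=\frac{w^2(1+w)^2}{\rho^2}\le\frac{6w}{\rho^2}.
$$
Thus \eqref{E:conformal} yields
$$
\widetilde\Ric_{N_0+48}\ge\Ric_{N_0}+\frac w{\rho^2}\Big(\frac18-C\rho\Big)g,
$$
with $C$ independent of $\lambda$. Choose $\rho_1$ so small that the last term is non-negative and $\Ric_{N_0}>0$ on $\{\rho\le\rho_1\}$.

Now multiply $u$ and $\chi$ by a fixed cut-off function, equal to $1$ for $\rho\le\rho_1/2$ and to $0$ for $\rho\ge\rho_1$. On the intermediate annulus both functions are $O(\sqrt\lambda)$ in $C^2$. For small $\lambda$ the curvature therefore stays positive there, and $\rho_0<\rho_1/2$.

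Finally, the $\rho$-derivative of the metric induced by $\tilde g$ on the spheres $\{\rho=\text{const}\}$ is $2\big((1-w)/\rho+O(\rho)\big)\tilde g$. This is negative definite at $\rho_0$. The spheres shrink as one moves into the domain, which means that its boundary is strictly convex.
\end{proof}

Fix $\ve$. For $\eta=0$, the point $o=(2,8,0)$ has $z=4$, so $H_0$ is Riemannian near $o$. Apply Lemma \ref{L:surgery} to $H_0$ and $r^k\cL^3$, with $\rho_1$ so small that $\{\rho\le\rho_1\}\subset\{r>1,\ z>1\}$. Set
$$
X:=\{r\ge1\}\setminus\{\rho<\rho_0\},\qquad \tilde H_\eta:=e^{-2u}H_\eta,\qquad \mm:=e^{2u-\chi}r^k\cL^3,\qquad N:=N_0+48 .
$$
Note that $N$ does not depend on $\ve$.

The conclusions of Lemma \ref{L:surgery} are strict inequalities on a compact set. They therefore persist for $\tilde H_\eta$ when $\eta$ is small, which we assume from now on. Together with Proposition \ref{P:model}, this gives
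\begin{equation}\label{E:positive}
\Ric_N>0\quad\text{at every regular covector of $\tilde H_\eta$ over $X$.}
\end{equation}
Let $\sfd_\eta$ be the length distance of $\tilde H_\eta$ on $X$, and let $\sfd=\sfd_0$.

\subsection{Convexity of the domain}

\begin{lemma}\label{L:ambient}
The cometric $\tilde H_\eta$ extends to a manifold $\hat M\supset X$ without boundary, in such a way that $\hat M$ is proper and every shortest path of $\hat M$ with endpoints in $X$ lies in $X$. If $\eta>0$, all non-zero covectors of the extension are regular.
\end{lemma}

\begin{proof}
Across $\{r=1\}$, extend to $0<r<1$ by formula \eqref{E:H} with $p_r$ replaced by $\phi(r)p_r$. Here $\phi$ is smooth and positive, $\phi=1$ for $r\ge1/2$, and $\phi(r)=r$ near $0$.

The resulting norm $F$ is even in $\dot r$ and strictly convex. Hence $F(\dot r,\dot y,\dot t)>F(0,\dot y,\dot t)$ when $\dot r\ne0$. By evenness, $F(0,\cdot,\cdot)$ is dual to the restriction of $\sqrt{2H}$ to $\{p_r=0\}$. By \eqref{E:monotone}, it is therefore non-increasing in $r$. So replacing $r$ by $\max\{r,1\}$ strictly shortens any curve with endpoints in $X$ which enters $\{r<1\}$.

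Near the boundary sphere, write the Riemannian metric in normal coordinates as $d\tau^2+g_\tau$, with $\tau\ge0$ on $X$. Strict convexity gives $g_\tau\ge g_0$ for small $\tau<0$. Attach a half-cylinder $S^2\times(-\infty,0)$, and extend $g_\tau$ smoothly so that $g_\tau\ge g_0$ and $g_\tau$ is constant for $\tau\le-1$. Replacing $\tau$ by $\max\{\tau,0\}$ strictly shortens any curve with endpoints in $X$ which enters the half-cylinder.

It remains to check properness. On a bounded subset of $\hat M$, the function $\tau$ is bounded on the half-cylinder, and elsewhere $r$ stays in a compact subinterval of $(0,\infty)$. For $r$ in such an interval, $F$ is comparable to the Euclidean norm by \eqref{E:close}.
\end{proof}

In particular $(X,\sfd_\eta)$ is proper and geodesic, and its geodesics are shortest paths of $\hat M$. By Section \ref{S:cometric}, it is non-branching for every small $\eta\ge0$.

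\section{Proof of Theorem \ref{T:main}}

Choose $\ve$ so small that $(1-2\ve)^{-1/2}\le1+\delta$, and consider $(X,\sfd,\mm)$. Property (4) follows from Lemma \ref{L:basic} and \eqref{E:close}.

\medskip
\textbf{Step 1.} \emph{The curvature-dimension condition for $\eta>0$.}

Extend $\mm$ to a smooth positive measure on $\hat M$. Let $\mu_0=\rho_0\mm$ and $\mu_1=\rho_1\mm$ be probability measures with bounded support in $X$; in this section $\rho_s$ denotes a density.

We use the following facts from \cite[Sections 4 and 5]{OhtaInt}. They hold on any complete, smooth, strongly convex Finsler manifold, with no curvature assumption. There is a function $\psi$, twice differentiable $\mu_0$-a.e., such that the curves $T_s(x)=\exp_x(s\nabla\psi(x))$ are shortest paths and $(T_s)_\sharp\mu_0=\rho_s\mm$ is the $W_2$-geodesic from $\mu_0$ to $\mu_1$. Moreover, for each $s\in[0,1]$,
$$
\rho_s(T_s(x))\,J_s(x)=\rho_0(x)\qquad\text{for $\mu_0$-a.e. }x .
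$$
Where $d\psi(x)\ne0$, the factor $J_s(x)$ is the Jacobian of the Lagrangian family with $W(0)=D^2\psi(x)$, normalized by $J_0=1$, and it is positive for $s<1$. At almost every point where $d\psi=0$, we have $J_s=1$.

By Lemma \ref{L:ambient}, the curves $T_s(x)$ stay in $X$. By \eqref{E:positive}, the function $s\mapsto J_s^{1/N'}$ is then concave for all $N'\ge N$. Therefore
\begin{equation}\label{E:pointwise}
\rho_s(T_s)^{-1/N'}\ge(1-s)\rho_0^{-1/N'}+s\,\rho_1(T_1)^{-1/N'}\qquad\mu_0\text{-a.e.}
\end{equation}
Integration against $\mu_0$ gives \eqref{E:CD}.

\medskip
\textbf{Step 2.} \emph{The limit $\eta\to0$.}

On $\{r\ge1\}$ we have $|H_\eta-H_0|\le C\eta^2|q|^2$ and $H_0\ge\ve|q|^2/4$. Thus $\sfd_\eta/\sfd\to1$ uniformly. In view of \eqref{E:positive} and \eqref{E:close}, this proves (5).

Fix $\mu_0$ and $\mu_1$. The dynamical plans of Step 1 are supported in a fixed compact set of curves. Along a subsequence they converge to an optimal dynamical plan for $\sfd$.

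By \eqref{E:pointwise}, $\rho_s(T_s)\le\max\{\rho_0,\rho_1(T_1)\}$. So the intermediate densities are uniformly integrable, and the limit measures are absolutely continuous. The left-hand side of \eqref{E:CD} is weakly upper semicontinuous, hence \eqref{E:CD} passes to the limit. This completes the proof of (1).

\medskip
\textbf{Step 3.} \emph{The lines of $(X,\sfd)$.}

From now on $\eta=0$. Since $\alpha\le1$ and $u\ge0$, the coordinate $t$ is $1$-Lipschitz on $X$. On $\{y=0\}$ we have $2\tilde H_0\ge p_t^2$, so $\partial_t$ has norm at most one there. Hence $s\mapsto(r_0,0,s)$ is a line for each $r_0\ge1$. We show that there are no other lines.

Every line lifts to a trajectory of $\tilde H_0$. Near $\Sigma$, the cometric differs from $\frac12(p_r^2+p_t^2)$ by a function vanishing to order four on $\Sigma$. So $\Sigma$ is invariant under the flow, and the trajectories in $\Sigma$ project to affine curves in the plane $\{y=0\}$. Such a curve stays in $\{r\ge1\}$ for all times only if it is vertical.

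A trajectory outside $\Sigma$ is regular at all times. Suppose that it projects to a line. By Jacobi's necessary condition in $\hat M$, it has no conjugate points. For $T>0$, the Lagrangian family with $\delta x(-T)=0$ then has $J>0$ on $(-T,\infty)$. By \eqref{E:positive}, $J^{1/N}$ is concave and positive on this half-line, so $0\le D(s)\le N/(s+T)$. By \eqref{E:Ric},
$$
0<\int_0^1\Ric_N\,ds\le D(0)-D(1)\le\frac NT .
$$
Letting $T\to\infty$ gives a contradiction. Thus the union of the lines is the half-plane $\{y=0,\ r\ge1\}$, which proves (2).

\medskip
\textbf{Step 4.} \emph{Topology.}

The space $X$ is a closed half-space with an open ball removed, so one component of $\partial X$ is a sphere. Suppose that $X$ is homeomorphic to $Y\times\R$. Translations in the second factor give a continuous action of $\R$ on $X$, whose orbits are closed and non-compact. Homeomorphisms preserve $\partial X$ and $\R$ is connected, so the action preserves the boundary sphere. This is impossible, since the sphere is compact. This proves (3). \hfill$\Box$

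\begin{remark}[Failure of the strong maximum principle]
Let $\sfb^\pm$ be the two Busemann functions of a line in $X$. Both satisfy the Laplacian comparison $\Delta\sfb^\pm\le0$, and $\sfb^++\sfb^-\ge0$ with equality on the line. Every zero of $\sfb^++\sfb^-$ lies on a line, as we recall in Section \ref{S:lens}. Therefore $\sfb^++\sfb^->0$ on $\{y\neq0\}$.
\end{remark}

\part{Splitting without infinitesimal Hilbertianity}

Throughout this part, $(X,\sfd,\mm)$ is an essentially non-branching $\MCP(0,N)$ space.

\section{An identity on the intersection of two horoballs}\label{S:lens}

Let $\gamma$ be a line, and let $\sfb^\pm(x)=\lim_{s\to\infty}(\sfd(x,\gamma_{\pm s})-s)$. Put
$$
e=\sfb^++\sfb^-\ge0,\qquad Z=\{e=0\}.
$$
The function $e$ is non-increasing along any half-line on which $\sfb^+$ or $\sfb^-$ decreases at unit speed. If $x\in Z$, two such half-lines from $x$ therefore stay in $Z$ and join into a $\sfb^+$-line. So $Z$ is a closed union of $\sfb^+$-lines.

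Write $\partial_\pm$ for differentiation along the transport rays of $\sfb^\pm$, and put $\mu_\pm=\mu_{\sfb^\pm}$. Then $\partial_\pm\sfb^\pm=-1$, and
$$
\theta_\pm:=1-\partial_\pm\sfb^\mp\ge0\qquad\mm\text{-a.e.}
$$
The next lemma replaces the addition of the two Laplacians.

\begin{lemma}\label{L:lens}
Let $c>0$, and let $\Omega$ be a bounded connected component of $\{\max(\sfb^+,\sfb^-)<c\}$. Then $\mu_\pm(\Omega)=0$, and $\theta_\pm=0$ holds $\mm$-a.e. in $\Omega$.
\end{lemma}

\begin{proof}
Let $f=(c-\sfb^+)(c-\sfb^-)$ on $\Omega$, and let $f=0$ elsewhere. The product vanishes on $\partial\Omega$, so $f$ is Lipschitz with compact support. Almost everywhere in $\Omega$,
$$
\partial_+f=\sfb^+-\sfb^-+(c-\sfb^+)\theta_+,\qquad \partial_-f=\sfb^--\sfb^++(c-\sfb^-)\theta_- .
$$
Both derivatives vanish almost everywhere outside $\Omega$. Apply \eqref{E:parts} to $\sfb^+$ and to $\sfb^-$, and add the two identities:
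$$
\int_\Omega\big[(c-\sfb^+)\theta_++(c-\sfb^-)\theta_-\big]\,\mm+\int_\Omega f\,(\mu_++\mu_-)=0 .
$$
Every term is non-negative, and the factors $c-\sfb^\pm$ and $f$ are positive on $\Omega$. The claim follows.
\end{proof}

\section{Proofs of the positive results}

\begin{proof}[Proof of Theorem \ref{T:positive}]
\textbf{Case (1).} Let $K$ be a compact set such that $X\setminus K$ has two unbounded components $E^+$ and $E^-$. A limit of shortest paths between points diverging in $E^-$ and in $E^+$ is a line $\gamma$, with $\gamma_{\pm s}\in E^\pm$ for large $s$.

Every path from a point $x\notin E^\pm$ to $E^\pm$ meets $K$. Hence
$$
\sfb^\pm(x)\ge\sfd(x,K)+\min_K\sfb^\pm\qquad\text{for }x\notin E^\pm .
$$
Since $E^+\cap E^-=\emptyset$, the function $\max(\sfb^+,\sfb^-)$ has bounded sublevel sets. Lemma \ref{L:lens}, applied for every $c$, gives $\mu_+=0$. Therefore $Z(\sfb^+)=X$.

\smallskip
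\textbf{Case (2).} Let $\sfb$ be the Busemann function of a geodesic half-line, and let $\mu=\mu_\sfb$. We first find large balls on which $\mu$ is small.

Write $B_R$ for the balls with a fixed centre. Testing \eqref{E:parts} with a cut-off function gives $\mu(B_R)\le\mm(B_{2R})/R$. By cocompactness, $V_j:=\sup_x\mm(B_j(x))$ is finite for every $j\in\mathbb N$. For $R\ge j$, Fubini's theorem and the doubling property give
$$
\int_{B_R}\mu(B_j(x))\,\mm(dx)\le V_j\,\mu(B_{2R})\le\frac{4^NV_j}{2R}\,\mm(B_R).
$$
Taking $R$ large, we find points $x_j$ with $\mu(B_j(x_j))\le1/j$.

Let $\Phi$ be the translation by one unit along the transport rays of $\sfb$. For a Borel set $S\subset B_{j-1}(x_j)$,
\begin{equation}\label{E:defect}
\mm(S)-\mm(\Phi^{-1}S)=\int_Q\int_{S\cap X_\alpha}\big(h_\alpha(\tau)-h_\alpha(\tau-1)\big)\,d\tau\,\qq(d\alpha)\le\mu(B_j(x_j))\le\frac1j .
\end{equation}
Choose measure-preserving isometries $\iota_j$ such that the points $\iota_j(x_j)$ stay in a compact set. Along a subsequence, the functions $u_j=\sfb\circ\iota_j^{-1}-\sfb(x_j)$ converge locally uniformly to a $1$-Lipschitz function $u$.

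Fix any ball $B\subset X$. For large $j$, inequality \eqref{E:defect} applies to $S=\iota_j^{-1}B$ and shows that $\Phi^{-1}S$ is not empty. So there are points $x\in B$ and $x^-\in X$ with $u_j(x^-)-u_j(x)=\sfd(x^-,x)=1$. Let $j\to\infty$, and then shrink $B$ to a point. By properness, every $x\in X$ admits a point $x^-$ with
$$
u(x^-)-u(x)=\sfd(x^-,x)=1 .
$$
Every $x$ also admits a point $x^+$ with $u(x)-u(x^+)=\sfd(x,x^+)=1$, because this holds for each $u_j$. Iterating in both directions and joining consecutive points by geodesics, we obtain a $u$-line through $x$. Hence $Z(u)=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:dichotomy}]
By Lemma \ref{L:split}, the $\sfb^+$-lines identify $Z$ homeomorphically with $Z_0\times\R$, where
$$
Z_0=\{\sfb^+=\sfb^-=0\}=\{\max(\sfb^+,\sfb^-)\le0\}.
$$
Let $C$ be the component of $\gamma_0$ in $Z_0$. Let $\mathcal C\cong C\times\R$ be the corresponding component of $Z$, which is closed in $X$. If $C$ is unbounded, the second alternative holds. Suppose then that $C$ is compact. We claim that $\mathcal C$ is open in $X$.

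A compact component of a locally compact Hausdorff space has a compact open neighbourhood. Hence there is a bounded open set $U\supset C$ in $X$ with $\partial U\cap Z_0=\emptyset$. By compactness, $\max(\sfb^+,\sfb^-)\ge c$ on $\partial U$ for some $c>0$. Let $\Omega$ be the component of $\{\max(\sfb^+,\sfb^-)<c\}$ which contains $C$. It is open and lies in $U$.

By Lemma \ref{L:lens}, $\partial_+(\sfb^+-\sfb^-)=-2$ almost everywhere in $\Omega$. Since $\sfb^\pm$ are $1$-Lipschitz, this forces
$$
|D\sfb^+|=|D\sfb^-|=\tfrac12|D(\sfb^+-\sfb^-)|=1\qquad\mm\text{-a.e. in }\Omega .
$$
Strict convexity of the slope gives $|De|=0$ almost everywhere in $\Omega$. By the local Poincar\'e inequality, $e$ is constant on $\Omega$, and so it vanishes there. Thus $\Omega$ is a connected subset of $Z$ containing $C$, and hence $\Omega\subset\mathcal C$.

We have shown that $\mathcal C$ is a neighbourhood of its slice $C$. Replacing $\gamma$ by $\gamma_{\,\cdot+s}$ replaces $\sfb^\pm$ by $\sfb^\pm\pm s$. The slice $\mathcal C\cap\{\sfb^+=-s\}$ is a compact component of $Z\cap\{\sfb^+=-s\}$, so the same argument applies to it. This proves the claim.

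Since $X$ is connected, $\mathcal C=X$. Therefore $X$ splits along $\sfb^+$, with compact cross-section $C$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} S.~Antontsev and S.~Shmarev, \emph{On localization of solutions of elliptic equations with nonhomogeneous anisotropic degeneracy}, Siberian Math. J. 46 (2005).

\bibitem{CM} F.~Cavalletti and A.~Mondino, \emph{New formulas for the Laplacian of distance functions and applications}, Anal. PDE 13 (2020). Statement numbers refer to the arXiv version.

\bibitem{CC} J.~Cheeger and T.~H.~Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).

\bibitem{CG} J.~Cheeger and D.~Gromoll, \emph{The splitting theorem for manifolds of nonnegative Ricci curvature}, J. Differential Geom. 6 (1971).

\bibitem{Gigli} N.~Gigli, \emph{The splitting theorem in non-smooth context}, Mem. Amer. Math. Soc. 317 (2026); arXiv:1302.5555.

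\bibitem{KR} C.~Ketterer and T.~Rajala, \emph{Failure of topological rigidity results for the measure contraction property}, Potential Anal. 42 (2015); arXiv:1403.3105.

\bibitem{LV} J.~Lott and C.~Villani, \emph{Ricci curvature for metric-measure spaces via optimal transport}, Ann. of Math. 169 (2009).

\bibitem{Mag} M.~Magnabosco, \emph{Examples of $\CD(0,N)$ spaces with non-constant dimension}, arXiv:2310.05738.

\bibitem{Nab} P.~Nabonnand, \emph{Sur les vari\'et\'es riemanniennes compl\`etes \`a courbure de Ricci positive}, C. R. Acad. Sci. Paris 291 (1980).

\bibitem{OhtaSusp} S.~Ohta, \emph{Products, cones, and suspensions of spaces with the measure contraction property}, J. Lond. Math. Soc. 76 (2007).

\bibitem{OhtaInt} S.~Ohta, \emph{Finsler interpolation inequalities}, Calc. Var. Partial Differential Equations 36 (2009).

\bibitem{OhtaSplit} S.~Ohta, \emph{Splitting theorems for Finsler manifolds of nonnegative Ricci curvature}, J. Reine Angew. Math. 700 (2015); arXiv:1203.0079.

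\bibitem{OS} S.~Ohta and K.-T.~Sturm, \emph{Bochner--Weitzenb\"ock formula and Li--Yau estimates on Finsler manifolds}, Adv. Math. 252 (2014).

\bibitem{PW} J.~Pan and G.~Wei, \emph{Examples of Ricci limit spaces with non-integer Hausdorff dimension}, Geom. Funct. Anal. 32 (2022).

\bibitem{RT} P.~Reiser and F.~Tripaldi, \emph{Surgery and positive Bakry--\'Emery Ricci curvature}, arXiv:2410.18859.

\bibitem{vR} M.-K.~von Renesse, \emph{On local Poincar\'e via transportation}, Math. Z. 259 (2008).

\bibitem{Sturm} K.-T.~Sturm, \emph{On the geometry of metric measure spaces I, II}, Acta Math. 196 (2006).

\end{thebibliography}

\end{document}
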